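\documentclass{article}
\usepackage{amsmath}
\begin{document}

\title{Decay-Independent Determination of the Higgs Width and Couplings at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The indirect determination of the Higgs boson width at the LHC is reconsidered, without the hypothesis that the known channels saturate it. It is shown that Higgs bosons recoiling against a tag can be counted without knowing how they decay. An explicit bounded weight, built from the visible mass and the missing transverse momentum, averages to exactly one for visible, semi-visible and invisible decays alike. It vanishes on momentum-balanced backgrounds outside a mass window, which is the narrowest possible. We also derive a guaranteed efficiency for a finite jet cone, and an optimal substructure tag that preserves decay independence. Combined with exclusive rates, the count fixes the absolute branching ratios, the couplings and the total width. The results are analytic, and no sensitivity projection is made.
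\end{abstract}

\section{Introduction}

The LHC has measured the Higgs boson mass $M$ to about one part in a thousand. The width $\Gamma$, close to 4~MeV in the Standard Model (SM), lies far below the detector resolution and has to be inferred. On-shell rates give the combinations
\begin{equation}
Z^{(i)}_j=\Gamma_i\Gamma_j/\Gamma , \label{eq:Z}
\end{equation}
where $i$ labels the production and $j$ the decay. They do not change if all known couplings are multiplied by $\kappa>1$ and an undetected decay raises $\Gamma$ by $\kappa^4$. The strategy of refs.~\cite{zknr,br}, reviewed in ref.~\cite{moretti}, removes this freedom by assuming that the known channels add up to the total width.

Several substitutes for this assumption are now in use. One is that the $HWW$ and $HZZ$ couplings do not exceed their SM values~\cite{duhrssen}. The off-shell method~\cite{cm,offshell} requires a known relation between on-shell and off-shell amplitudes, which new particles can alter~\cite{caveats}. Electroweak precision data give $\Gamma$ to about 10\% within a leading-logarithmic oblique interpretation~\cite{gfitter}. Interference with the diphoton continuum needs less theoretical input, and CMS obtains from it $\Gamma<92$~MeV~\cite{diphoton}.

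At a lepton collider the degeneracy is lifted by the recoil method, which counts Higgs bosons whatever their decay. The closest work to ours is the proposal of Harris, Rankin and Mantilla Suarez~\cite{harris} to imitate it at the LHC with boosted Higgs jets. Their simulation points to a sensitivity similar to that of the off-shell projections. However, as they stress, substructure cuts and partially visible decays make the efficiency depend on the decay mode, and a truly model-independent measurement is left as a goal. Dedicated studies of semi-visible decays likewise treat specific models~\cite{semivis}.

We solve the kinematic part of this problem. The only property of the decay that we use is its isotropy, so the statements below hold for any multiplicities, masses and matrix elements. The gain over earlier work is in the assumptions. We have run no simulation, and we do not claim a smaller error than the methods listed above.

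\section{Decay kinematics}
\label{sec:kin}

We work under the following conditions.
\begin{enumerate}
\item[(a)] The Higgs boson is a narrow spin-zero state, so that production and decay factorize, as they do in eq.~(\ref{eq:Z}).
\item[(b)] A sample of $N$ Higgs bosons is defined by the production side alone, for instance by $Z\to\ell^+\ell^-$ or by the tagging jets of weak boson fusion (WBF). That side contains no invisible particles, and gives the Higgs transverse momentum $\vec P_T$.
\item[(c)] Whether a decay product is seen does not depend on the orientation of the decay. The seen products can be separated from the rest of the event.
\end{enumerate}
Condition (c) is relaxed in Section~\ref{sec:cone}.

By (a), a decay amounts to choosing a configuration of particles in the Higgs rest frame and applying a uniformly distributed rotation to it. We write $\langle\,\cdot\,\rangle$ for the average over this rotation, at fixed configuration and fixed production kinematics. ``For every decay'' means for every configuration. Such a statement then holds for any mixture of channels, including all radiation and hadronization within the decay.

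Let $p_H$ be the Higgs four-momentum, $k$ the total momentum of the seen decay products, and $m=\sqrt{k^2}$ the visible mass. The missing transverse momentum is $\vec q_T=\vec P_T-\vec k_T$. We take the $x$ axis along $\vec P_T$ and the $y$ axis along the other transverse direction, and set
\begin{equation}
P=|\vec P_T|=M\sinh\eta,\qquad \beta=\tanh\eta .
\end{equation}
Thus $q_x=P-k_x$ and $q_y=-k_y$. These variables are invariant under boosts along the beam. We may therefore work in the frame where the Higgs rapidity vanishes, even though that rapidity is not measured.

Let $E$ and $p=\sqrt{E^2-m^2}$ be the energy and momentum of $k$ in the Higgs rest frame. Neither is observable. A boost along $x$ gives
\begin{equation}
k_x=E\sinh\eta+p\cosh\eta\cos\theta,\qquad k_y=p\cos\theta' , \label{eq:boost}
\end{equation}
where $\theta$ and $\theta'$ are the rest-frame angles to the two axes. Each cosine is uniform on $[-1,1]$. Hence $k_y$ is uniform on $[-p,p]$, and $k_x$ is uniform between
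\begin{equation}
k_\pm=E\sinh\eta\pm p\cosh\eta . \label{eq:kpm}
\end{equation}
For $m>0$ we put $E=m\cosh\rho$ and $k_x=m\sinh\xi$. Then $k_\pm=m\sinh(\eta\pm\rho)$, and for $\rho>0$ the observable $\xi$ has the distribution
\begin{equation}
\frac{\cosh\xi\;d\xi}{2\cosh\eta\,\sinh\rho},\qquad \eta-\rho\le\xi\le\eta+\rho . \label{eq:xi}
\end{equation}
Finally, the unseen momentum $p_H-k$ is timelike or lightlike, which gives
\begin{equation}
E\le\frac{M^2+m^2}{2M},\qquad \rho\le\ln\frac Mm . \label{eq:Emax}
\end{equation}

Flat spectra of this kind, and the symmetry of their endpoints, are well known from mass measurements~\cite{peak}. Kawabata {\it et al.}~\cite{kssy} used them to construct lepton weights whose mean does not depend on the velocity of the parent, when the decay spectrum is known. We need the converse, since here the motion of the parent is partly known and the decay is not.

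\section{The inclusive Higgs rate}
\label{sec:rate}

The largest backgrounds, $Z+$jets and multijet production, have $\vec q_T\simeq0$. We look for a weight that ignores as many of these events as possible. Choose a threshold $q_0$, with $0<q_0<P$, and define
\begin{equation}
k_0=P-q_0,\qquad m_0=M\left(1-\frac{q_0}{P}\right),\qquad\text{so that}\quad k_0=m_0\sinh\eta .
\end{equation}
For $m<m_0$ define also
\begin{equation}
p_0(m)=k_0\cosh\eta-\sqrt{m^2+k_0^2}\,\sinh\eta . \label{eq:p0}
\end{equation}
This function decreases from $k_0e^{-\eta}$ at $m=0$ to zero at $m=m_0$. For $m>0$ let $k_0=m\sinh\xi_0$, so that $\xi_0>\eta$ and $p_0=m\sinh(\xi_0-\eta)$. With $\Theta$ the step function, we introduce
\begin{align}
h_x&=\frac{\cosh(2\eta-\xi)}{\cosh\xi}\;\Theta(2\eta-\xi_0-\xi), \label{eq:hx}\\
h_y&=\frac12\Bigl(1+\frac{\beta\,|q_y|}{\sqrt{m^2+q_y^2}}\Bigr)\,\Theta\bigl(|q_y|-p_0(m)\bigr). \label{eq:hy}
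\end{align}
Choose any $m_1$ with $0<m_1<m_0$, and put $q_1=p_0(m_1)$. The event weight is
\begin{equation}
w=\begin{cases}
1, & m\ge m_0,\\
\Theta(q_x-q_0)+h_x, & m_1\le m<m_0,\\
\Theta(q_x-q_0)+h_y, & m<m_1 .
\end{cases} \label{eq:w}
\end{equation}

\medskip\noindent{\bf Result 1.} {\it Under conditions (a)--(c):
\begin{enumerate}
\item[(i)] $\langle w\rangle=1$ and $0\le w\le1+M^2/m_1^2$ for every decay.
\item[(ii)] For $m<m_0$, the weight vanishes in the region $q_x<q_0$, $|q_y|<q_1$.
\item[(iii)] The window $m_0\le m\le M$ cannot be reduced. No function of the event with unit mean for all decays can vanish throughout that region at any visible mass in $(m_0,M]$.
\end{enumerate}}

For $m\ge m_0$ statement (i) is immediate, so let $m<m_0$. We first compute the probability $L$ that the event fails the cut $q_x\ge q_0$, that is, that $k_x>k_0$. At fixed $m$ the endpoint $k_+$ increases with $p$ and reaches $k_0$ at $p=p_0(m)$. The other endpoint satisfies $k_-\le m\sinh\eta<k_0$. Therefore
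\begin{equation}
L=0\quad(p\le p_0),\qquad L=\frac{k_+-k_0}{2p\cosh\eta}\quad(p>p_0). \label{eq:L}
\end{equation}
It is enough to show that $\langle h_x\rangle=\langle h_y\rangle=L$. Both averages vanish for $p\le p_0$, because then $|q_y|\le p_0$ and $\xi\ge\eta-\rho\ge2\eta-\xi_0$.

For $p>p_0$, the uniform distribution of $|q_y|$ gives
\begin{align}
\langle h_y\rangle&=\frac1{2p}\int_{p_0}^{p}\Bigl(1+\frac{\beta u}{\sqrt{m^2+u^2}}\Bigr)du\nonumber\\
&=\frac{\Bigl[u\cosh\eta+\sqrt{m^2+u^2}\,\sinh\eta\Bigr]_{p_0}^{p}}{2p\cosh\eta}
=\frac{k_+-k_0}{2p\cosh\eta}.
\end{align}
For $h_x$ we use eq.~(\ref{eq:xi}) and substitute $\xi'=2\eta-\xi$:
\begin{equation}
\langle h_x\rangle=\int_{\eta-\rho}^{2\eta-\xi_0}\frac{\cosh(2\eta-\xi)\,d\xi}{2\cosh\eta\sinh\rho}
=\int_{\xi_0}^{\eta+\rho}\frac{\cosh\xi'\,d\xi'}{2\cosh\eta\sinh\rho}=L .
\end{equation}
Hence $\langle w\rangle=(1-L)+L=1$. Clearly $0\le h_y\le1$. Where $h_x\neq0$ we have $0<\eta-\xi\le\rho$, so $h_x\le e^{2(\eta-\xi)}\le M^2/m^2$ by eq.~(\ref{eq:Emax}). This proves (i).

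For (ii), $h_x\ne0$ requires $\xi\le2\eta-\xi_0<\xi_0$, which implies $q_x>q_0$. For $m<m_1$, $h_y\neq0$ requires $|q_y|\ge p_0(m)>q_1$.

For (iii), take a decay with $m>m_0$ and $p=0$. The unseen system, absent if $m=M$, is then at rest with mass $M-m$. Every orientation gives $q_y=0$ and $q_x=P(1-m/M)<q_0$, so a weight vanishing in the region has zero mean. For $m<M$ the same is true for all sufficiently small $p$. This completes the proof.

\medskip
As an example, take $M=125$~GeV, $P=500$~GeV and $q_0=80$~GeV, and let $H$ decay to a photon and a massless invisible particle. Then $m=0$, $p=62.5$~GeV and $p_0=51.7$~GeV. The cut on $q_x$ loses 17.0\% of the decays. A fraction 17.3\% has $|q_y|>p_0$ and receives the extra weight $(1+\beta)/2=0.985$, which restores the loss.

The proof of $\langle w\rangle=1$ did not use eq.~(\ref{eq:Emax}). It needs only that $k$ is a future-pointing momentum that rotates with the decay. Suppose that each visible momentum is rescaled by a random non-negative factor, whose distribution may depend on the particle species but not on its laboratory momentum. If $m$ and $\vec q_T$ are computed from the rescaled momenta, the mean of $w$ is still exactly one. An unknown response of this type to exotic particles thus causes no bias.

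\section{Jet cones and lost particles}
\label{sec:cone}

In practice the visible mass is that of a jet, which misses some decay products and collects foreign particles. For this situation we give an inequality, valid for a plain count of events.

Let $\hat m$ be the jet mass. We suppose that the jet contains all seen decay products within an angle $R\le\pi/2$ of the Higgs direction, in the frame of Section~\ref{sec:kin}. Its foreign particles belong to a set of total momentum $c$, fixed by the production side. Seen particles outside the jet still enter the transverse momentum balance, so $\vec q_T$ is unchanged. We keep the first half of condition (c). Choose $m_a<m_0$ and $m_b\ge M$, and select the events with
\begin{equation}
|\vec q_T|\ge q_0\qquad\text{or}\qquad m_a\le\hat m\le m_b . \label{eq:sel}
\end{equation}

\medskip\noindent{\bf Result 2.} {\it For every decay, the efficiency of this selection is at least
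\begin{equation}
\epsilon=\min\{\epsilon_0,\;1-\alpha-\alpha_c\}, \label{eq:eps}
\end{equation}
where $\alpha_c$ is the probability that $(p_H+c)^2>m_b^2$, and
\begin{equation}
\epsilon_0=\frac12\Bigl(1-\beta\,\frac{M-m_0}{M+m_0}\Bigr),\qquad
\alpha=\frac{2M^2f}{m_0^2-m_a^2},\qquad
f=\frac1{1+e^{2\eta}\tan^2(R/2)} .
\end{equation}}

Consider first a decay with $m<m_0$. The probability of $q_x\ge q_0$ is one for $p\le p_0$. Otherwise, by eqs.~(\ref{eq:kpm}) and (\ref{eq:L}), it is
\begin{equation}
1-L=\frac12-\frac{\beta\,(E-m_0)}{2p}.
\end{equation}
This is at least $1/2$ if $E\le m_0$. If $E>m_0$, we use $p^2>E^2-m_0^2$ and $E<(M^2+m_0^2)/2M$ to obtain
\begin{equation}
\frac{E-m_0}{p}<\sqrt{\frac{E-m_0}{E+m_0}}<\frac{M-m_0}{M+m_0}.
\end{equation}
Thus $1-L\ge\epsilon_0$. The bound is approached for $m\to m_0$ with a massless unseen system, so $\epsilon_0$ is the best constant for the cut on $q_x$.

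Now let $m\ge m_0$. A lightlike momentum at rest-frame angle $\theta$ appears at an angle $\theta_L$ with $\tan(\theta_L/2)=e^{-\eta}\tan(\theta/2)$. It falls outside the cone for a fraction $f$ of the orientations. A massive momentum is a non-negative combination of $p_H$ and a lightlike momentum with the same rest-frame direction. Since the cone is convex, it falls outside no more often.

Let $l$ be the total seen momentum outside the cone, and $E_l$ its rest-frame energy. We have just shown that $\langle E_l\rangle\le fM$. Adding particles never lowers an invariant mass, and $(p_H-k)\cdot l\ge0$. Hence
\begin{equation}
\hat m^2\ge(k-l)^2\ge m^2-2k\cdot l\ge m_0^2-2ME_l .
\end{equation}
By Markov's inequality, $\hat m<m_a$ has probability at most $\alpha$. The jet is a subset of the particles with total momentum $p_H+c$, so $\hat m>m_b$ has probability at most $\alpha_c$. This proves eq.~(\ref{eq:eps}).

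\medskip
The quantity $\alpha_c$ depends on the production only, and can be measured in $H\to\gamma\gamma$ or $H\to4\ell$ events. If the measured $q_x$ falls short of the true one by more than $\sigma$ with probability at most $\alpha_q$, one lowers the cut to $q_0-\sigma$ and replaces $\epsilon_0$ by $\epsilon_0-\alpha_q$. For fixed cuts, the bound extends to all larger values of $P$ if $\epsilon_0$ is replaced by $m_0/(M+m_0)$, because $\beta<1$ and $f$ decreases with $P$. Table~\ref{tab:num} gives some values.

\begin{table}[h]
\begin{center}
\begin{tabular}{lllll}\hline
$P$ (GeV) & 400 & 500 & 750 & 1000\\ \hline
$q_0$ (GeV) & 64 & 80 & 120 & 160\\
$q_1$ (GeV) & 33 & 33 & 34 & 34\\
$\epsilon_0$ & 0.46 & 0.46 & 0.46 & 0.46\\
$1-\alpha$ & 0.26 & 0.51 & 0.77 & 0.87\\
$10^3\,\delta(m_0)$ & 1.6 & 1.1 & 0.49 & 0.28\\ \hline
\end{tabular}
\caption{\label{tab:num}\small The constants of Results 1, 2 and 4, evaluated from the formulas in the text for $M=125$~GeV, $m_0=105$~GeV, $m_1=M/2$, $m_a=95$~GeV and $R=1.2$. With these choices $w\le5$.}
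\end{center}
\end{table}

The first half of condition (c) can also fail, for example for particles whose decay length is comparable to the detector size. A weaker statement survives in that case.

\medskip\noindent{\bf Result 3.} {\it Let decay products be lost according to any rule, which may depend on the orientation, and let their momenta count as missing. Put $d=(1-m_a^2/M^2)/2$. For every decay, the probability $\Pi$ that both $m<m_a$ and $q_x<q_0$ satisfies}
\begin{equation}
\Pi\le\frac{1-\beta}{d}+\frac{q_0}{d^2M\cosh\eta}. \label{eq:Pi}
\end{equation}

Call such events hidden, and assume $\Pi>0$. If $E'$ is the lost rest-frame energy, then $m^2\ge M^2-2ME'$, so a hidden event has $E'>dM$. Split each decay momentum into two lightlike pieces, parallel and antiparallel to its rest-frame direction. For each piece, $u=(1+\cos\theta)/2$ is uniform on $[0,1]$, and the energies of all pieces add up to $M$.

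Let $M\mu(u)\,du$ be the mean energy in $du$ carried by lost pieces, counting hidden events only. Then $0\le\mu\le1$ and $A=\int\mu\,du\ge\Pi d$. The integral $\int u\,\mu\,du$ is smallest when $\mu=1$ on $[0,A]$, so it is at least $A^2/2$. Summing eq.~(\ref{eq:boost}) over the lost pieces, we find
\begin{equation}
\Pi q_0\ge M\cosh\eta\int(2u-1+\beta)\,\mu\,du\ge M\cosh\eta\,\bigl[A^2-(1-\beta)A\bigr].
\end{equation}
Dividing by $A$ and using $\Pi/A\le1/d$ gives $A\le1-\beta+q_0/(dM\cosh\eta)$. Since $\Pi\le A/d$, eq.~(\ref{eq:Pi}) follows.

\medskip
The bound tends to zero as $P\to\infty$ at fixed $q_0$ and $m_a$, so no decay can hide at arbitrarily large boost. It is empty for the values in Table~\ref{tab:num}. At such boosts, decays whose visibility depends strongly on the orientation still need dedicated searches.

\section{Backgrounds and jet substructure}
\label{sec:bkg}

We return to conditions (a)--(c). The backgrounds are of three kinds:
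\begin{enumerate}
\item momentum-balanced QCD events, with a smooth spectrum $b(m)$;
\item events with genuine missing momentum, such as $ZZ\to\ell^+\ell^-\nu\bar\nu$ and $t\bar t$, or in the tails of the resolution;
\item hadronic $W$ and $Z$ decays, which peak just below the window.
\end{enumerate}
The last two have to be subtracted with control samples or calculations, as in existing searches. The first is very large and must be taken from sidebands. An unknown semi-visible decay could populate the lower sideband and so bias the subtraction.

Result 1 removes this bias. The weight $1-w$ has zero mean for every decay, while it equals one on balanced events with $m<m_0$. Let $g(m)$ be an interpolation kernel, supported outside the window, with $\int g\,b\,dm=\int_{m_0}^Mb\,dm$ for the chosen family of smooth spectra. Define
\begin{equation}
\hat N=\sum_{\rm events}W,\qquad
W=\begin{cases}
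w-g(m)(1-w), & m<m_0,\\
1, & m_0\le m\le M,\\
-g(m), & m>M .
\end{cases} \label{eq:Nhat}
\end{equation}
The signal has $m\le M$ and $\langle W\rangle=1$, so it contributes $N$ to the mean of $\hat N$. The first background contributes zero. For Poisson statistics, the variance of $\hat N$ is the mean of $\sum W^2$.

Jet substructure can reduce this variance, but ordinary cuts depend strongly on the decay. With the baseline two-prong selection of ref.~\cite{harris}, the sensitivity varies by more than a factor of ten between SM channels. This can be avoided by using the orientation of the jet.

Let $C$ denote the visible momenta in the rest frame of $k$, a frame that has been used for tagging before~\cite{restframe}. Let $\vec n$ be the direction, in that frame, of the spatial part of the four-vector $\hat x=(0,1,0,0)$. Both are observable. Take any $t(C,\vec n)\ge0$ that is invariant under joint rotations of its arguments and satisfies
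\begin{equation}
\int\frac{d\Omega_n}{4\pi}\,t(C,\vec n)=1\qquad\text{for each }C. \label{eq:norm}
\end{equation}
Any positive discriminant can be brought to this form. One divides it by its average over $\vec n$, computed from the event itself, in the spirit of inverse-probability weighting~\cite{ht}. Define
\begin{equation}
J_0=\frac{\cosh\eta\,(1+\sinh\eta\sinh\xi)}{\cosh^3\xi},\qquad
\delta(m)=\frac{\cosh\rho_m-1}{1+\sinh\eta\,\sinh(\eta-\rho_m)},
\end{equation}
where $\rho_m=\ln(M/m)$.

\medskip\noindent{\bf Result 4.} {\it For every decay with $m\ge Me^{-\eta}$,
\begin{equation}
1-\delta(m)\le\langle J_0\,t\rangle\le1 , \label{eq:tag}
\end{equation}
and the mean is exactly one for fully visible decays. Let ${\cal B}(C,\vec n)>0$ be the background density, with each event weighted by $J_0^2$. Among all tags obeying eq.~(\ref{eq:norm}), the background variance of $\sum J_0t$ is smallest for $t\propto1/{\cal B}$ at fixed $C$. Its minimum is}
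\begin{equation}
V=\int dC\left[\int\frac{d\Omega_n}{4\pi}\,\frac1{{\cal B}(C,\vec n)}\right]^{-1}. \label{eq:V}
\end{equation}

We hold the decay fixed and rotate the laboratory. In the Higgs rest frame $\hat x=(-\sinh\eta,\ \vec\nu\cosh\eta)$, where the unit vector $\vec\nu$ is isotropic and makes an angle $\theta$ with $\vec k$. Boost along $\vec k$ by the rapidity $\rho$. The time component of $\hat x$ becomes $-\sinh\xi$, so its spatial length is $\cosh\xi$. The azimuth about $\vec k$ is unchanged, and the polar angle of $\vec n$ is given by
\begin{equation}
\cos\theta_n=\frac{\sinh\eta\sinh\rho+\cosh\eta\cosh\rho\cos\theta}{\cosh\xi}.
\end{equation}
Here $\sinh\xi=\sinh\eta\cosh\rho+\cosh\eta\sinh\rho\cos\theta$. The numerator, multiplied by $\sinh\rho$, equals $\cosh\rho\sinh\xi-\sinh\eta$. Differentiation then gives
\begin{equation}
J=\frac{d\cos\theta_n}{d\cos\theta}=\frac{\cosh\eta\,(\cosh\rho+\sinh\eta\sinh\xi)}{\cosh^3\xi}.
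\end{equation}
Since $\xi\ge\eta-\rho_m\ge0$, $J$ is positive, and $\vec\nu\mapsto\vec n$ maps the sphere one-to-one onto itself. Therefore $\langle Jt\rangle=1$ by eq.~(\ref{eq:norm}). Moreover
\begin{equation}
0\le1-\frac{J_0}{J}=\frac{\cosh\rho-1}{\cosh\rho+\sinh\eta\sinh\xi}\le\delta(m),
\end{equation}
which proves eq.~(\ref{eq:tag}). For fully visible decays $\rho=0$ and $J_0=J=1$.

The variance is the integral of ${\cal B}t^2$. With all integrals over $d\Omega_n/4\pi$ at fixed $C$, the Cauchy--Schwarz inequality gives $1=(\int t)^2\le\int{\cal B}t^2\int{\cal B}^{-1}$. Equality holds for $t\propto1/{\cal B}$, and eq.~(\ref{eq:V}) follows.

\medskip
For fully visible decays, eq.~(\ref{eq:norm}) is also necessary for a unit mean, so no decay-independent function of $C$ and $\vec n$ does better. In effect, the arithmetic mean of the background over orientations is replaced by its harmonic mean. A wrong model for ${\cal B}$ increases the variance but does not affect eq.~(\ref{eq:tag}). In the window, the residual dependence on the decay is at the permille level (Table~\ref{tab:num}). When a tag is used, $J_0t-w$ takes the place of $1-w$ in the lower sideband, with a signal mean of at most $\delta(m)$ in magnitude.

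As an illustration, consider a quark jet at leading order in the collinear limit, with $z=(1+\cos\theta_n)/2$. Symmetrizing the splitting function $(1+z^2)/(1-z)$ gives ${\cal B}\propto2/[z(1-z)]-3$. The cone restricts $z$ and $1-z$ to values above $z_c\sim m^2/(PR)^2$. As $z_c\to0$, the arithmetic mean grows as $4\ln(1/z_c)-3$. The harmonic mean tends to
\begin{equation}
\Bigl[\frac8{3\sqrt{15}}\arctan\sqrt{\frac35}-\frac13\Bigr]^{-1}=8.30 .
\end{equation}
At this order the optimal tag removes the soft logarithm from the variance.

\section{Higgs couplings and total width}
\label{sec:coup}

Let $N_b$ be the number of $H\to b\bar b$ decays in the same sample, corrected for efficiency. Then $B_b=N_b/N$ is an absolute branching ratio, and the others follow from $B_j=B_b\,Z^{(i)}_j/Z^{(i)}_b$. The production cross section cancels, so new physics at large transverse momentum does not affect these quantities.

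Since $Z^{(i)}_j=\Gamma_iB_j$, we obtain, as in the recoil method and in ref.~\cite{harris},
\begin{equation}
\Gamma_W=\frac{Z^{(W)}_b}{B_b},\qquad
\Gamma=\frac{\bigl(Z^{(W)}_b\bigr)^2}{Z^{(W)}_W\,B_b^2},\qquad
\Gamma_j=B_j\Gamma . \label{eq:width}
\end{equation}
The rate $Z^{(W)}_b$ can be taken from $WH$ production or from the WBF channel of ref.~\cite{hbb}. In the second case, the share of $ZZ$ fusion is fixed by the measured ratio $Z^{(g)}_Z/Z^{(g)}_W$. Equation~(\ref{eq:width}) relies on the SM Lorentz structure of the gauge boson vertices, as eq.~(\ref{eq:Z}) does. It requires no bound on their size, no off-shell amplitude and no list of decay channels.

The plain count of Section~\ref{sec:cone} gives an interval instead. Let $K$ be the set of channels with measured rates, and $N_K$ their total number of decays in the sample. The saturation hypothesis would give the width
\begin{equation}
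\Gamma_K=\Bigl(\sum_{j\in K}Z^{(W)}_j\Bigr)^2\Big/Z^{(W)}_W=\Gamma\,(N_K/N)^2 .
\end{equation}
Let $\Delta$ be the mean number of Higgs events passing the selection (\ref{eq:sel}), less the contribution of the channels in $K$. By Result 2, $\epsilon\,(N-N_K)\le\Delta\le N-N_K$. For $\epsilon>0$ it follows that
\begin{equation}
\Gamma_K\Bigl(1+\frac{\Delta}{N_K}\Bigr)^2\le\Gamma\le\Gamma_K\Bigl(1+\frac{\Delta}{\epsilon N_K}\Bigr)^2 . \label{eq:interval}
\end{equation}
The determination of refs.~\cite{zknr,br,moretti} corresponds to $\Delta=0$, which has now become a measurable statement. Along the degenerate direction of the Introduction, $N_K$ is constant while $N$ grows as $\kappa^2$.

A relative error on $N$ enters $\Gamma$ with a factor of two. Its size will depend on how well the backgrounds of Section~\ref{sec:bkg} are controlled, especially the tails of the missing momentum resolution. This requires a detector-level study. The projections of ref.~\cite{harris} refer to different selections and cannot be carried over.

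\section{Summary}

The isotropy of the Higgs decay is enough to build a recoil method at a hadron collider. When the decay products can be separated from the rest of the event, the weight (\ref{eq:w}) counts visible, semi-visible and invisible decays with exactly the same efficiency. Balanced backgrounds enter only through a mass window of optimal width $Mq_0/P$, and they can be subtracted with sidebands that no decay biases. For a finite, contaminated jet cone, a simple selection retains a guaranteed fraction of every such decay. Jet substructure can be exploited with a decay dependence at the permille level, and the optimal tag has been found. The total width and the couplings then follow from on-shell rates through eq.~(\ref{eq:width}) or (\ref{eq:interval}), without the saturation hypothesis or any of its usual substitutes. The attainable precision remains to be established.

\begin{thebibliography}{99}
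\bibitem{zknr} D.~Zeppenfeld, R.~Kinnunen, A.~Nikitenko and E.~Richter-Was, Phys. Rev. D62 (2000) 013009.
\bibitem{br} A.~Belyaev and L.~Reina, hep-ph/0205270.
\bibitem{moretti} M.~Moretti, {\it Theoretical Aspects of Higgs Physics at the LHC}, hep-ph/0401112.
\bibitem{duhrssen} M.~D\"uhrssen {\it et al.}, Phys. Rev. D70 (2004) 113009.
\bibitem{cm} F.~Caola and K.~Melnikov, Phys. Rev. D88 (2013) 054024.
\bibitem{offshell} ATLAS Collaboration, arXiv:2608.07332; CMS Collaboration, arXiv:2607.23352.
\bibitem{caveats} C.~Englert and M.~Spannowsky, Phys. Rev. D90 (2014) 053003; H.E.~Logan, arXiv:1412.7577; P.~Stylianou and G.~Weiglein, arXiv:2603.05020.
\bibitem{gfitter} Y.~Fischer {\it et al.} (Gfitter Group), arXiv:2607.09861.
\bibitem{diphoton} L.J.~Dixon and Y.~Li, Phys. Rev. Lett. 111 (2013) 111802; CMS Collaboration, arXiv:2609.01385; see also ATLAS Collaboration, arXiv:2609.19948.
\bibitem{harris} P.C.~Harris, D.S.~Rankin and C.~Mantilla Suarez, arXiv:1910.02082.
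\bibitem{semivis} C.~Englert, M.~Spannowsky and C.~Wymant, arXiv:1209.0494; S.~Dawson, A.~Roy and G.~Valencia, arXiv:2607.09344.
\bibitem{peak} F.W.~Stecker, {\it Cosmic Gamma Rays}, NASA SP-249 (1971); K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1209.0772; K.~Agashe {\it et al.}, arXiv:1512.02265.
\bibitem{kssy} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, arXiv:1107.4460.
\bibitem{restframe} J.-H.~Kim, arXiv:1011.1493; C.~Chen, arXiv:1112.2567.
\bibitem{ht} D.G.~Horvitz and D.J.~Thompson, J. Am. Stat. Assoc. 47 (1952) 663.
\bibitem{hbb} M.L.~Mangano {\it et al.}, hep-ph/0210261.
\end{thebibliography}

\end{document}
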